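\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}

\title{The $\{-3\}$-reconstruction of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\selectlanguage{french}
\begin{abstract}
\noindent Deux graphes (orient\'es) $G$ et $G'$ ayant les m\^emes sommets sont $\{-k\}$-hypomorphes si $G-X$ et $G'-X$ sont isomorphes pour tout ensemble $X$ de $k$ sommets. Nous montrons que deux graphes $\{-3\}$-hypomorphes d'ordre au moins $9$ sont isomorphes, et que cette borne est optimale. Ceci r\'esout le cas $k=3$ du probl\`eme de reconstruction de M.~Pouzet.
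\end{abstract}

\selectlanguage{english}
\begin{abstract}
\noindent Two (directed) graphs $G$ and $G'$ with the same vertices are $\{-k\}$-hypomorphic if $G-X$ and $G'-X$ are isomorphic for every set $X$ of $k$ vertices. M.~Pouzet asked for which $k$ two large $\{-k\}$-hypomorphic graphs must be isomorphic. The answer is negative for $k=1$ (P.K.~Stockmeyer, 1977) and positive for $k\geq4$ (G.~Lopez and C.~Rauzy, 1992). We settle the case $k=3$, which was open even for tournaments: two $\{-3\}$-hypomorphic graphs of order at least $9$ are isomorphic, and the bound $9$ is best possible. Moreover, their subgraphs on any four vertices are isomorphic, apart from one family of exceptions built on finite projective lines. For tournaments, the subtournaments on any set of vertices are isomorphic.
\end{abstract}

\noindent{\bf Keywords:} interval, indecomposable graph, hypomorphy, reconstruction, self-duality, diamond.

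\section{Introduction}

\subsection{Generalities}

A (\emph{directed}) \emph{graph} is a pair $G=(V,A)$ with $V$ finite and $A\subseteq V\times V$. We allow loops, so a graph is just a finite binary relation. Its \emph{order} is $|V|$. For $X\subseteq V$, we write $G(X)$ for the subgraph induced on $X$, and $G-X$ for $G(V\setminus X)$. All subgraphs are induced, and $\simeq$ denotes isomorphism. A \emph{triple} is a set of three vertices.

We write $x\to y$ when $(x,y)\in A$ and $(y,x)\notin A$, and $X\to Y$ when this holds for all $x\in X$, $y\in Y$. If $x\to y$ or $y\to x$, the pair $\{x,y\}$ is \emph{oriented}, and $x,y$ are \emph{adjacent}, or \emph{neighbours}. Connectedness refers to this adjacency. Every other pair is \emph{neutral}. A neutral pair is of one of two \emph{kinds}, as it carries two arcs or none. An \emph{oriented graph} has no loop and no pair carrying two arcs. The \emph{oriented part} $G^\circ$ of $G$ retains only the arcs $(x,y)$ with $x\to y$.

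A \emph{tournament} is an oriented graph without neutral pairs, and a \emph{chain} is a transitive tournament. Reversing the arc between the two ends of a chain of order $\geq3$ gives an \emph{almost transitive} tournament. A \emph{diamond} is a tournament formed by a $3$-cycle $t$ and a vertex $d$, its \emph{centre}, such that $d\to t$ (a \emph{positive} diamond) or $t\to d$ (a \emph{negative} diamond).

The \emph{dual} $G^\star$ is obtained by reversing all arcs. An \emph{anti-automorphism} of $G$ is an isomorphism from $G$ onto $G^\star$, and $G$ is \emph{self-dual} if it has one. The two diamonds are the only tournaments of order $\leq4$ which are not self-dual.

A set $I\subseteq V$ is an \emph{interval} if, for each $x\notin I$, the presence of the arc $(x,a)$ and that of the arc $(a,x)$ do not depend on $a\in I$. A graph with no interval $I$ such that $1<|I|<|V|$ is \emph{indecomposable}.

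\subsection{Hypomorphic graphs}

Let $G$ and $G'$ be graphs on the same set $V$. They are \emph{$(\leq k)$-hypomorphic} if $G(X)\simeq G'(X)$ whenever $|X|\leq k$, and \emph{hereditarily isomorphic} if this holds for every $X\subseteq V$. They are \emph{$\{-k\}$-hypomorphic} if $G-X\simeq G'-X$ whenever $|X|=k$. The graph $G$ is \emph{$\{-k\}$-self-dual} if it is $\{-k\}$-hypomorphic to $G^\star$. It is \emph{$\{-k\}$-reconstructible} if every graph $\{-k\}$-hypomorphic to $G$ is isomorphic to $G$. We shall use the following three results.

\begin{theorem}[\cite{L}]\label{lopez}
Two $(\leq6)$-hypomorphic graphs are isomorphic, and hence hereditarily isomorphic.
\end{theorem}

\begin{theorem}[\cite{LR}]\label{lr}
Two graphs of order $\geq7$ which are both $(\leq4)$-hypomorphic and $\{-1\}$-hypomorphic are isomorphic.
\end{theorem}

\begin{theorem}[\cite{BB,RT}; see also \cite{ABB}]\label{bb}
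A $\{-3\}$-self-dual tournament of order $\geq9$ without diamonds is a chain or is almost transitive.
\end{theorem}

\subsection{The problem of Pouzet}

P.K.~Stockmeyer \cite{S} found arbitrarily large tournaments which are not $\{-1\}$-reconstructible, so Ulam's conjecture fails for directed graphs. M.~Pouzet then asked whether large graphs are $\{-k\}$-reconstructible for $k\geq2$ (see \cite{BoH,ABB}). For $k\geq6$, this follows from Theorem~\ref{lopez} and a counting lemma of \cite{P}. P.~Ille \cite{I} obtained the case $k=5$, and G.~Lopez and C.~Rauzy \cite{LR} the case $k=4$. The cases $k=2$ and $k=3$ remained open, even for tournaments.

The closest earlier work is that of M.~Achour, Y.~Boudabbous and A.~Boussa\"iri \cite{ABB}. They proved that a \emph{decomposable} $\{-3\}$-self-dual tournament of order $\geq9$ is a chain or is almost transitive, and they reduced the $\{-3\}$-reconstruction of tournaments to the indecomposable case. The deletion of vertices from an indecomposable graph has been much studied, notably by J.H.~Schmerl and W.T.~Trotter \cite{ST} and by H.~Belkhechine, I.~Boudabbous and M.B.~Elayech \cite{BBE}. These works describe when indecomposability is lost. For Pouzet's problem, one has to control the isomorphisms between the subgraphs which remain.

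In this article, we prove that \emph{every graph of order $\geq9$ is $\{-3\}$-reconstructible} (Theorem~\ref{main}). We also prove that two $\{-3\}$-hypomorphic tournaments of order $\geq9$ are hereditarily isomorphic (Corollary~\ref{tour}); Y.~Boudabbous \cite{Bo} had obtained this for $k=4$ and order $\geq10$. The main step concerns a $\{-3\}$-self-dual graph $G$. Each triple of $G$ lies in as many positive as negative diamonds, so $G-X$ keeps a trace of the diamonds which meet $X$. Lemma~\ref{key} separates the contributions of the three vertices of $X$ to this trace, and this forces a very symmetric structure on $G$ as soon as it contains a diamond.

\section{The $\{-3\}$-hypomorphic graphs}

\subsection{Difference classes}

A \emph{copy} of $H$ in $G$ is a set $Z$ with $G(Z)\simeq H$. Let $N(G,H;Y)$ be the number of copies of $H$ in $G$ which contain $Y$. Two graphs $G,G'$ on the same set \emph{agree up to order $\ell$} if $N(G,H;Y)=N(G',H;Y)$ whenever $H$ has order $\leq\ell$ and $|Y|\leq3$. We recall the counting lemma in the following form.

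\begin{lemma}[\cite{P}]\label{count}
Let $G$ and $G'$ be graphs on the same $n$ vertices.
\begin{enumerate}
\item If they are $\{-3\}$-hypomorphic, they agree up to order $n-3$.
\item If they agree up to order $\ell\geq3$, they are $(\leq3)$-hypomorphic, and $G-X\simeq G'-X$ whenever $|X|\leq3$ and $n-|X|\leq\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $H$, by inclusion and exclusion, the numbers $N(G,H;Y)$ with $|Y|\leq3$ and the numbers $N(G-X,H;\emptyset)$ with $|X|\leq3$ determine each other. Let $H$ have order $p\leq n-3$, and let $|X|\leq3$. The sum of $N(G-X',H;\emptyset)$ over the triples $X'\supseteq X$ counts each copy of $H$ in $G-X$ exactly $\binom{n-p-|X|}{3-|X|}>0$ times. This gives (1). For (2), take $H=G(Y)$, and then $H=G-X$.
\end{proof}

Let $G$ and $G'$ be $(\leq3)$-hypomorphic. They have the same loops and the same neutral pairs of each kind. In passing from $G$ to $G'$, an oriented pair is either \emph{kept} or \emph{reversed}; we regard these as two \emph{colours}.

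\begin{remark}\label{three}
Let $a,b,c$ be distinct vertices.
\begin{itemize}
\item[(a)] If $\{c,a\},\{c,b\}$ are oriented and $\{a,b\}$ is neutral, then $\{c,a\},\{c,b\}$ have the same colour. If they are reversed, then $a\to c\to b$ or $b\to c\to a$.
\item[(b)] If $\{c,a\},\{c,b\}$ have one colour and $\{a,b\}$ has the other, then $c\to\{a,b\}$ or $\{a,b\}\to c$.
\item[(c)] If $\{a,b\}$ is reversed and $\{c,a\},\{c,b\}$ are neutral, these two pairs are of the same kind.
\end{itemize}
\end{remark}

Indeed, in (a) an isomorphism between the two subgraphs fixes $c$, and in (c) it also exchanges $a$ and $b$. If (b) failed, exactly one of the two subgraphs would be cyclic.

By (a) and (b), for each $Z\subseteq V$, the connected components of either colour on $Z$ are intervals of $G^\circ(Z)$ and of $G'^\circ(Z)$. The components of the reversed pairs on $V$ are the \emph{difference classes} of Lopez \cite{L}. By (c), they are intervals of $G$ and of $G'$. The two graphs coincide between distinct classes, so isomorphisms $G(C)\simeq G'(C)$, one for each class $C$, combine into an isomorphism $G\simeq G'$. Note also that in a class either all vertices have loops or none has.

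\begin{lemma}\label{class}
If $G$ and $G'$ agree up to order $\ell\geq3$, then so do $G(C)$ and $G'(C)$ for each difference class $C$.
\end{lemma}

\begin{proof}
We use induction on the order $p\leq\ell$ of $H$, for all classes at once. Let $Y\subseteq C$ with $1\leq|Y|\leq3$. A set $Z\supseteq Y$ of size $p$ which is not contained in $C$ meets every class in fewer than $p$ vertices. The isomorphism types of the subgraphs on these intersections determine that of the subgraph on $Z$, by the same rule in $G$ and in $G'$. By induction, each family of such types is realized by as many sets $Z\supseteq Y$ in $G$ as in $G'$. So $G$ and $G'$ have equally many copies of $H$ which contain $Y$ and are not contained in $C$. Subtracting, we get $N(G(C),H;Y)=N(G'(C),H;Y)$. The case $Y=\emptyset$ follows by summing over singletons.
\end{proof}

Call a set $Z$ of vertices of an oriented graph \emph{strong} if it has no partition into nonempty sets $Z_1,Z_2$ with $Z_1\to Z_2$. Equivalently, $Z$ becomes strongly connected when each neutral pair is given two arcs. By Moon's theorem for semicomplete digraphs (see \cite{BH}), each vertex of a strong set $Z$ lies in a strong subset of $Z$ of every size from $3$ to $|Z|$. The next lemma is a form of the inversion theorem of A.~Boussa\"iri, P.~Ille, G.~Lopez and S.~Thomass\'e \cite{BILT}. We include a proof.

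\begin{lemma}\label{strong}
Two $(\leq3)$-hypomorphic oriented graphs $G,G'$ have the same strong sets. On a strong set $Z$ with $|Z|\geq2$, one of the two colours is disconnected.
\end{lemma}

\begin{proof}
Both assertions hold for sets of size $\leq3$, the second because there are too few pairs. We proceed by induction. Let $Z$ be strong in $G$, with $|Z|\geq4$, and choose $v\in Z$ such that $Z\setminus\{v\}$ is strong. This set is also strong in $G'$, as is some triple of $Z$ containing $v$. Hence $Z$ is strong in $G'$.

One colour, which we call blue, has components $M_1,\dots,M_r$ on $Z\setminus\{v\}$, with $r\geq2$. Call the other colour red, and suppose that both are connected on $Z$. Then $v$ has a blue neighbour $a_j$ in each $M_j$, and it has a red neighbour.

Let $b\in M_i$ be any red neighbour of $v$. By (a), $b$ is adjacent to $a_j$ for all $j\neq i$. As the $M_j$ are intervals of $G(Z\setminus\{v\})$, all pairs between $M_i$ and the other $M_j$ are red. By (a) again, $v$ is adjacent to every other vertex of $Z$. By (b), the blue neighbours of $v$ are all out-neighbours or all in-neighbours; by duality, assume the former. Since $Z$ is strong, $v$ has an in-neighbour in $Z$. It is a red neighbour, and we take it as $b$. Now (b), applied to $\{v,a_j,b\}$, gives $b\to a_j$. Thus $M_i\to M_j$ for all $j\neq i$, although $Z\setminus\{v\}$ is strong, a contradiction.
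\end{proof}

\begin{proposition}\label{dual}
Let $G,G'$ be oriented graphs of order $\geq2$ which agree up to order $4$ and have a single difference class. Then $G'$ and $G^\star$ are hereditarily isomorphic. If no oriented pair is an interval of $G$, then $G'=G^\star$.
\end{proposition}

\begin{proof}
If $V$ is strong, partition it into the components of the kept pairs. Otherwise, partition it into its maximal strong sets. By Lemma~\ref{strong}, we obtain at least two parts, and they are intervals of both graphs.

Each part $M$ is a chain. Indeed, there is a single difference class, so some $v\notin M$ has all its pairs with $M$ reversed. Say $v\to M$ in $G$ and $M\to v$ in $G'$. By (a), $M$ has no neutral pair. Suppose that $a\neq b$ lie in a $3$-cycle of $M$. Then $\{a,b,v\}$ lies in a positive diamond of $G$. The only nontrivial interval of a diamond is its $3$-cycle. So a diamond of $G'$ containing $\{a,b,v\}$ has its $3$-cycle in $M$, and is negative. This contradicts the agreement up to order $4$.

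If $V$ is not strong, the parts are therefore singletons, and $G,G'$ are chains. If $V$ is strong, $G'$ and $G^\star$ differ only by the orders chosen on the parts. Both conclusions follow.
\end{proof}

This leads us to the oriented graphs $G=(V,A)$ which satisfy the following condition.
\begin{quote}
(S) \ $G$ is connected, has order $\geq8$ and is $\{-3\}$-self-dual. If its order is $8$, it is also $\{-2\}$-self-dual.
\end{quote}
By Lemma~\ref{count}, such a graph satisfies
\begin{equation}\label{bal}
N(G,H;Y)=N(G,H^\star;Y)\quad\text{for $H$ of order $\leq5$ and $|Y|\leq3$.}
\end{equation}

\subsection{The neutral pairs of a $\{-3\}$-self-dual graph}

Two distinct vertices $x,y$ are \emph{antipodal} if every other vertex $v$ satisfies $x\to v\to y$ or $y\to v\to x$. A \emph{near-tournament} is an oriented graph whose neutral pairs are all antipodal.

\begin{proposition}\label{paw}
An oriented graph $G$ satisfying {\rm(S)} is a directed path, a directed cycle or a near-tournament.
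\end{proposition}

\begin{proof}
By \eqref{bal}, every subgraph of order $3$ is self-dual. So two out-neighbours of a vertex are adjacent, and so are two in-neighbours.

A \emph{paw} consists of three pairwise adjacent vertices $a,b,c$ and a vertex $d$ adjacent to $a$ only. Every paw of $G$ is thus a copy of $P$ or of $P^\star$, where $P$ is given by $d\to a\to\{b,c\}$ and $b\to c$. We show that $G$ has no paw. Otherwise, by duality, take a copy of $P$ labelled in this way.

For adjacent $u,v$, let $\tau(u,v)$ be the number of vertices adjacent to both, and $\nu(u,v)$ the number adjacent to neither. Writing $\deg$ for the number of neighbours, we have
\[
|V|=\deg u+\deg v-\tau(u,v)+\nu(u,v).
\]
Apply \eqref{bal} with $H=P$ and $Y=\{d,a,b\}$. The vertices whose neighbours in $Y$ are exactly $a,b$ are as numerous as those whose neighbours in $Y$ are exactly $a,d$. Hence $\tau(a,b)=\tau(a,d)$, and likewise $\tau(a,c)=\tau(a,d)$. Next take $Y=\{a,b,c\}$. The vertices whose only neighbour in $Y$ is $a$ are as numerous as those whose only neighbour in $Y$ is $c$. Hence $\nu(b,c)=\nu(a,b)$. It follows that
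\[
\deg c-\deg b=\nu(a,b)-\nu(a,c)=\nu(b,c)-\nu(a,c).
\]
Since $a\to b\to c$, a vertex adjacent to neither $a$ nor $c$ is not adjacent to $b$. Also, $d$ is counted by $\nu(b,c)$ and not by $\nu(a,c)$. Therefore $\deg c>\deg b$.

Finally, \eqref{bal} with $Y=\{d,b,c\}$ gives a vertex $a'$ with $\{b,c\}\to a'\to d$. The set $\{d,a',c,b\}$ is a copy of $P$ in $G^\star$, with the roles of $b$ and $c$ exchanged. So $\deg b>\deg c$, a contradiction.

By a theorem of S.~Olariu \cite{O}, a connected undirected graph without an induced paw is triangle-free or complete multipartite. In the first case, all in-degrees and out-degrees of $G$ are at most $1$, so $G$ is a directed path or cycle. In the second case, a vertex outside a part has at most one in-neighbour and one out-neighbour in it. So each part is a singleton or an antipodal pair.
\end{proof}

\subsection{The diamonds of a tournament}

In an oriented graph, put $\e(x,y)=1$ if $x\to y$, $\e(x,y)=-1$ if $y\to x$, and $\e(x,y)=0$ otherwise. The \emph{row} of $x$ on a set $W$ is the vector $(\e(x,b))_{b\in W}$. For a set $Z$ of four vertices of a tournament, put
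\[
\delta(Z)=\frac14\sum_{z\in Z}\ \prod_{z'\in Z\setminus\{z\}}\e(z,z').
\]
Inspection of the four tournaments of order $4$ shows that $\delta(Z)$ is $1$ for a positive diamond, $-1$ for a negative diamond, and $0$ otherwise.

\emph{Switching} a vertex $z$ means reversing all arcs at $z$ (see \cite{BC}). It changes the sign of $\delta(Z)$ when $z\in Z$, so it takes diamonds to diamonds. Two distinct vertices $x,y$ of a tournament are \emph{parallel} if their rows on the remaining vertices are equal or opposite. Switching preserves this property too. The following facts are known (see for instance \cite{GS}).

\begin{lemma}\label{dia}
\begin{enumerate}
\item For each tournament $t$ of order $3$ there is $p_t\in\{\pm1\}^t$ such that, for any further vertex $x$, $\delta(t\cup\{x\})$ is $1$ if the row of $x$ on $t$ is $p_t$, is $-1$ if this row is $-p_t$, and is $0$ otherwise.
\item A diamond has no two parallel vertices.
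\item A tournament of order $5$ has two parallel vertices, and contains either no diamond or exactly two.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p_t=(1,1,1)$ for a $3$-cycle, and $p_t=(-1,1,-1)$ for a chain listed in order. Assertion (2) is checked directly. For (3), switch so that one vertex $v$ dominates the other four. A source or a sink of these four is parallel to $v$. If there is neither, they form the strong tournament of order $4$, which has an interval of size $2$. So there are parallel vertices $x,y$. By (2), no diamond contains both. By (1), the two remaining sets of size $4$ are both diamonds or neither is.
\end{proof}

Consider a tournament on a set $W$. For $w\in\{\pm1\}^W$ and a triple $t\subseteq W$, let $\Delta_w(t)=\delta(t\cup\{x\})$, where $x$ is a new vertex with row $w$. For $t=\{a,b,c\}$, this reads
\begin{equation}\label{cubic}
4\Delta_w(t)=w_aw_bw_c-\e(a,b)\e(a,c)w_a-\e(b,a)\e(b,c)w_b-\e(c,a)\e(c,b)w_c.
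\end{equation}
For $a\in W$, let $a^+$ and $a^-$ be obtained from the row of $a$ on $W$ by replacing its zero entry with $1$ and $-1$ respectively. Call a real function $F$ on $\{\pm1\}^W$ \emph{admissible} if
\[
F(-w)=-F(w)\ \text{ for all }w,\qquad F(a^+)=F(a^-)\ \text{ for all }a\in W.
\]
By Lemma~\ref{dia}(2), $\Delta_{a^+}$ and $\Delta_{a^-}$ vanish on the triples containing $a$. They agree on the other triples, so $\Delta_{a^+}=\Delta_{a^-}$. In particular, $w\mapsto\Delta_w(t)$ is admissible for every $t$.

The next lemma is our main tool. The count of a support in its proof follows a standard idea from the theory of null designs (compare \cite{FP}).

\begin{lemma}\label{key}
Let $w^1,\dots,w^k\in\{\pm1\}^W$ satisfy $\sum_i\Delta_{w^i}=0$. If $k\leq6$ or $|W|\leq4$, then $\sum_iF(w^i)=0$ for every admissible function $F$.
\end{lemma}

\begin{proof}
Let $[w]$ denote the unit mass at $w$, put $s_a=\sum_iw^i_a$, and consider the signed measure
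\[
\mu=\sum_{i=1}^k[w^i]-\sum_{a\in W}\frac{s_a}{2}\bigl([a^+]-[a^-]\bigr).
\]
Let $\lambda$ be $\mu$ minus its image under $w\mapsto-w$. For admissible $F$, the integrals of $F$ satisfy $\lambda(F)=2\mu(F)=2\sum_iF(w^i)$. So it suffices to prove that $\lambda=0$.

The functions $\chi_Y(w)=\prod_{y\in Y}w_y$, where $Y\subseteq W$, form a basis of the functions on $\{\pm1\}^W$. If $|Y|$ is even, $\lambda(\chi_Y)=0$ by symmetry. If $Y=\{b\}$, then $\lambda(\chi_Y)=2(s_b-s_b)=0$. If $|Y|=3$, the admissible function $w\mapsto\Delta_w(Y)$ has integral zero by hypothesis, and \eqref{cubic} gives $\lambda(\chi_Y)=0$.

Suppose that $\lambda\neq0$, and choose a minimal $Y$ with $\lambda(\chi_Y)\neq0$. Then $|Y|\geq5$, so $k\leq6$. By minimality, the projection of $\lambda$ on $\{\pm1\}^Y$ is a nonzero multiple of $\chi_Y$. It is therefore nonzero at all $2^{|Y|}$ points. For $a\notin Y$, the vectors $a^+$ and $a^-$ have the same projection, and their contributions cancel. So the projections of the vectors
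\[
\pm w^i\quad(1\leq i\leq k),\qquad \pm a^+,\ \pm a^-\quad(a\in Y)
\]
cover $\{\pm1\}^Y$, and $2^{|Y|}\leq12+4|Y|$. Hence $|Y|=5$, equality holds, and these projections are all distinct.

By Lemma~\ref{dia}(3), there are distinct $a,b\in Y$ and a sign $\eta$ such that the row of $a$ on $Y\setminus\{a,b\}$ is $\eta$ times that of $b$. Take the signs $\alpha=\eta\,\e(b,a)$ and $\beta=\eta\,\e(a,b)$. Then $a^\alpha$ and $\eta\,b^\beta$ have the same projection, a contradiction.
\end{proof}

\subsection{The $\{-3\}$-self-dual graphs which contain a diamond}

Throughout this subsection, $G=(V,A)$ is a near-tournament which satisfies (S) and contains a diamond.

\subsubsection{The antipodal pairs}

Orient the neutral pairs of $G$ arbitrarily to obtain a tournament $T$. Rows are taken in $T$. By Lemma~\ref{dia}(2), $G$ and $T$ have the same diamonds. For a vertex $x$ and a triple $t$, put $\delta_x(t)=\delta(t\cup\{x\})$ if $x\notin t$, and $\delta_x(t)=0$ if $x\in t$. By \eqref{bal},
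\begin{equation}\label{sum}
\sum_{x\in V}\delta_x=0.
\end{equation}
In particular, each set $D(t)=\{x:\delta_x(t)\neq0\}$ has even size.

Write $x\approx y$ if $x=y$ or if no diamond contains both $x$ and $y$. By Lemma~\ref{dia}(3), this holds if and only if $\delta_x$ and $\delta_y$ have the same support. So $\approx$ is an equivalence relation.

\begin{lemma}\label{even}
The order of $G$ is even, and every vertex lies in a diamond. If $D(t)=\{y,z\}$ for some triple $t$, then $y\approx z$.
\end{lemma}

\begin{proof}
Let $Z$ be a diamond. By Lemma~\ref{dia}(3), the four sets $D(t)$, where $t$ is a triple of $Z$, partition $V$. This gives the first assertion.

Suppose that $D(t)=\{y,z\}$. By \eqref{sum} and Lemma~\ref{dia}(1), the rows of $y$ and $z$ on $t$ are opposite. Let $v\notin t\cup\{y,z\}$ and $W=t\cup\{v\}$. Since $\delta(W)=0$, \eqref{sum} shows that the rows on $W$ of the vertices outside $W$ satisfy the hypothesis of Lemma~\ref{key}. The function $F(w)=\Delta_w(t)^2w_v$ is odd and vanishes at $a^\pm$ for every $a\in W$, so it is admissible. We obtain $\e(y,v)+\e(z,v)=0$. Thus $y$ and $z$ are parallel in $T$, and $y\approx z$.
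\end{proof}

The next proof extends an argument of M.~Sghiar on intervals of size $2$, presented in \cite{ABB}.

\begin{lemma}\label{pairs}
If $x\approx y$ and $x\neq y$, then $\delta_y=-\delta_x$, the class of $x$ is $\{x,y\}$, and $x,y$ are antipodal in $G$.
\end{lemma}

\begin{proof}
Suppose that $\delta_x(t)=\delta_y(t)\neq0$ for some $t$, so that $x$ and $y$ have the same row on $t$. We may assume that $x$ is the centre of $t\cup\{x\}$. Indeed, suppose it is not, and say by duality that this diamond is positive, with centre $d$ and cycle $x\to b\to c\to x$. By \eqref{sum}, the chain $d\to c\to x$ lies in a negative diamond $t'\cup\{x\}$, whose centre must be $x$. As $\delta_y(t')\neq0$ and $\e(x,c)=\e(y,c)$, Lemma~\ref{dia}(1) gives $\delta_x(t')=\delta_y(t')$. So we can replace $t$ by $t'$.

Up to duality, $t$ is now a $3$-cycle with $\{x,y\}\to t$. The vertices $x,y$ are not antipodal, so they are adjacent. Let $H=G(t\cup\{x,y\})$ and $v\in t$. The graph $H^\star$ has a unique pair lying in no diamond, and the other three vertices dominate this pair. In a copy of $H^\star$ containing $\{x,y,v\}$, that pair would be $\{x,y\}$, and we would have $v\to x$. So there is no such copy, contrary to \eqref{bal}.

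Hence $\delta_y=-\delta_x$. As $\delta_x\neq0$, no class has three elements. Any $v\notin\{x,y\}$ thus lies in a triple $t$ with $\delta_x(t)=-\delta_y(t)\neq0$. By Lemma~\ref{dia}(1), $x\to v\to y$ or $y\to v\to x$.
\end{proof}

\begin{lemma}\label{antipode}
Every class of $\approx$ has two elements.
\end{lemma}

\begin{proof}
Call a vertex \emph{single} if it is alone in its class. By Lemmas~\ref{even} and~\ref{pairs}, the number of single vertices is even. If there were exactly two, $x$ and $y$, then \eqref{sum} and Lemma~\ref{pairs} would give $\delta_x+\delta_y=0$, whence $x\approx y$. So it suffices to exclude a triple $X$ of single vertices.

Let $W=V\setminus X$, and let $\sigma$ be an anti-automorphism of $G-X$. Replacing $\sigma$ by an odd power, we may assume that its order is a power of $2$. Since $|W|$ is odd, $\sigma$ fixes a vertex $a$. For $u\in X$, let $w^u$ be the row of $u$ on $W$, so that $\Delta_{w^u}$ is the restriction of $\delta_u$ to the triples of $W$. For each such triple $t$,
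\begin{equation}\label{equiv}
\Delta_{w^u\circ\sigma}(t)=\Delta_{w^u}(\sigma t).
\end{equation}
If $t$ contains no neutral pair of $G$, this follows from \eqref{cubic}. Otherwise both sides vanish by Lemma~\ref{dia}(2), because $w^u$ and $w^u\circ\sigma$ each take opposite values on every neutral pair of $W$.

By \eqref{sum}, we have $\sum_{u\in X}\Delta_{w^u}(t)=-\sum_{b\in W}\delta_b(t)$. The right side is computed in $G-X$, so it changes sign when $t$ is replaced by $\sigma t$. By \eqref{equiv}, the six vectors $w^u$ and $w^u\circ\sigma$, where $u\in X$, therefore satisfy the hypothesis of Lemma~\ref{key}.

We claim that for some $x\in X$, the function $\Delta_{w^x}$ vanishes on every triple containing $a$. We may assume that no $\Delta_{w^u}$ is identically zero. For a function $f$ on the triples of $W$, put
\[
c(f)=|\{u\in X:\Delta_{w^u}=f\}|-|\{u\in X:\Delta_{w^u}=-f\}|.
\]
The indicator of $\{w:\Delta_w=f\circ\sigma\}$ minus that of $\{w:\Delta_w=-f\circ\sigma\}$ is admissible. Lemma~\ref{key} and \eqref{equiv} give $c(f\circ\sigma)+c(f)=0$. So the map $f\mapsto-f\circ\sigma$ preserves $c$. Its order is a power of $2$, and the positive values of $c$ have odd sum because $|X|=3$. Hence it fixes some $f$ with $c(f)>0$, say $f=\Delta_{w^x}$. Thus $\Delta_{w^x\circ\sigma}=-\Delta_{w^x}$. By Lemma~\ref{dia}(1), $w^x\circ\sigma=-w^x$ on every triple $t$ with $\Delta_{w^x}(t)\neq0$. Such a triple cannot contain the fixed point $a$, which proves the claim.

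Write $X=\{x,y,z\}$. By the claim, every diamond containing $x$ and $a$ contains $y$ or $z$. As $x$ is single, there is such a diamond, say one containing $y$. The set $D(\{x,a,y\})$ is nonempty and of even size, so it contains some $b\neq z$. Now $D(\{x,a,b\})$ is a nonempty subset of $\{y,z\}$ of even size. By Lemma~\ref{even}, $y\approx z$, a contradiction.
\end{proof}

\subsubsection{The automorphisms}

We now know that $V$ is partitioned into $m\geq4$ antipodal pairs $\{v,\bar v\}$, the classes of $\approx$, which we call \emph{fibres}. Every neutral pair is a fibre. Put $h(v)=\e(v,\bar v)$, computed in $G$, so that $h(\bar v)=-h(v)$. Let $\widehat G$ be obtained from $G$ by erasing the arcs inside the fibres. From here to the end of this subsection, arrows, adjacency and $\e$ refer to $\widehat G$. Thus $\e(\bar v,u)=-\e(v,u)$ for all $u,v$. Our aim is to show that $h=0$.

\begin{lemma}\label{extend}
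Let $X\subseteq V$ contain no fibre. Every anti-automorphism $\sigma$ of $G-X$ extends to an anti-automorphism of $\widehat G$ which preserves $X$. Moreover, $h(\sigma v)=-h(v)$ for $v\notin X\cup\bar X$.
\end{lemma}

\begin{proof}
Two vertices of $G-X$ in different fibres lie in a diamond of $G$. Replacing each vertex $x\in X$ of this diamond by $\bar x$ amounts to switching, so they lie in a diamond of $G-X$. Hence the fibres disjoint from $X$ are exactly the pairs lying in no diamond of $G-X$. So $\sigma$ permutes these fibres, and it preserves $\bar X$. For $x\in X$, put $\sigma(x)=\overline{\sigma(\bar x)}$. The extension commutes with $v\mapsto\bar v$, so it is an anti-automorphism of $\widehat G$. The last assertion holds because $\sigma$ reverses the arcs of $G-X$.
\end{proof}

In particular, if $X$ is a chain of order $3$ in $\widehat G$, we obtain an anti-automorphism of $\widehat G$ which fixes the middle vertex of $X$ and exchanges its ends.

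\begin{lemma}\label{arc}
The automorphism group of $\widehat G$ is transitive on arcs.
\end{lemma}

\begin{proof}
Let $x\to y\to z$ with $z\neq\bar x$. One of $\{x,y,z\}$ and $\{\bar z,y,\bar x\}$ is a chain with middle vertex $y$. So some anti-automorphism fixes $y$ and exchanges $x$ and $z$. Given in-neighbours $x_1,x_2$ of $y$, choose $z\notin\{\bar x_1,\bar x_2\}$ among the $m-1\geq3$ out-neighbours of $y$. Composing two anti-automorphisms, we get an automorphism which fixes $y$ and sends $x_1$ to $x_2$.

It remains to prove transitivity on vertices. Two vertices $u,v$ in different fibres lie in a diamond. By Lemma~\ref{dia}(2), $\e(u,y)=\e(v,y)\neq0$ for some $y$. Then $u,v$ are both in-neighbours of $y$ or both in-neighbours of $\bar y$, so they lie in the same orbit.
\end{proof}

\begin{proposition}\label{neutral}
Every fibre is a neutral pair of $G$, that is, $G=\widehat G$.
\end{proposition}

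\begin{proof}
For $X\subseteq V$, put
\[
g_X(v)=\sum_{u\notin X\cup\bar X}\e(v,u)h(u),\qquad g=g_\emptyset.
\]
If $X$ and $\sigma$ are as in Lemma~\ref{extend}, then $g_X(\sigma v)=g_X(v)$ for all $v\in V$.

Suppose first that $m\geq5$. Let $x\to y\to z\to x$ be a $3$-cycle. Then $X=\{x,\bar z,y\}$ is a chain with ends $x,y$, so $g_X(x)=g_X(y)$. This reads
\[
g(x)-2h(y)+2h(z)=g(y)+2h(x)-2h(z).
\]
So $h$ takes the same value at all vertices $z$ which complete a given arc $x\to y$ to a $3$-cycle. Any three fibres contain exactly two $3$-cycles, and there are $4\binom m2$ arcs. Hence each arc lies in $6\binom m3/\bigl(4\binom m2\bigr)=(m-2)/2>1$ of the $3$-cycles. Two vertices completing the same arc lie in different fibres, so they are adjacent. By Lemma~\ref{arc}, \emph{any} two adjacent vertices complete a common arc, and so have the same value of $h$. As $v$ and $\bar v$ have a common neighbour, $h(v)=h(\bar v)=-h(v)$. Thus $h=0$.

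Suppose now that $m=4$, so that $G$ is $\{-2\}$-self-dual. Choose $x,y,u,v$ in the four fibres; they form a diamond. Let $X=\{x,y\}$. Lemma~\ref{extend}, applied to $\{x,y\}$ and to $\{x,\bar y\}$, gives $g_X(x)=g_X(y)$ and $g_X(x)=g_X(\bar y)=-g_X(y)$. Therefore
\[
\e(x,u)h(u)+\e(x,v)h(v)=0=\e(y,u)h(u)+\e(y,v)h(v).
\]
By Lemma~\ref{dia}(2), this system is nonsingular, so $h(u)=h(v)=0$.
\end{proof}

\subsubsection{The graphs $\Pi_q$}

Let $q\equiv3\pmod4$ be a prime power. The vertices of $\Pi_q$ are the nonzero vectors of $\mathbb F_q^2$, taken up to multiplication by nonzero squares, and $u\to v$ if $\det(u,v)$ is a nonzero square. Since $-1$ is not a square, $\Pi_q$ is a near-tournament of order $2(q+1)$, whose neutral pairs are the pairs $\{v,-v\}$. It is the double cover associated in \cite{BC} with a switching class, here that of the Paley tournament with a source added.

\begin{lemma}\label{paley}
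The graph $\Pi_q$ is indecomposable, contains a diamond and is $\{-3\}$-self-dual.
\end{lemma}

\begin{proof}
An interval containing adjacent vertices $u,v$ contains $-u$, and an interval containing $u,-u$ contains every vertex. So $\Pi_q$ is indecomposable. The out-neighbours of $(1,0)$ form a Paley tournament, which contains a $3$-cycle. So $\Pi_q$ contains a diamond.

A linear map of determinant $-1$ induces an anti-automorphism, so it suffices to find one preserving a given triple $X$. If $X=\{x,-x,y\}$, take $x\mapsto-x$, $y\mapsto y$. Otherwise, write $X=\{x,y,z\}$ with $x\to y\to z$, and choose representatives with $\det(x,y)=\det(y,z)=1$. Then $y$ is a multiple of $x+z$, so the linear map exchanging $x$ and $z$ fixes $y$.
\end{proof}

For the converse we use a theorem of H.~Bender \cite{Be}: a finite doubly transitive permutation group whose point stabilizers have odd order is solvable, or contains $PSL(2,q)$ acting on the projective line, with $q\equiv3\pmod4$. It serves only to identify $G$, and the reconstruction result does not depend on it.

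\begin{proposition}\label{ident}
The graph $G$ is isomorphic to some $\Pi_q$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the automorphism group of $G=\widehat G$, and let $\iota\in\Gamma$ be the map $v\mapsto\bar v$. An automorphism fixing $y$ is determined by its action on the out-neighbours of $y$. These form a tournament, so the stabilizer of $y$ has odd order. An involution of $\Gamma$ thus fixes no vertex; as it cannot exchange adjacent vertices, it equals $\iota$. The group $\Gamma/\langle\iota\rangle$ acts faithfully on the fibres, with stabilizers of odd order. By Lemma~\ref{arc}, it is doubly transitive. In particular, $m$ is even.

If this group is solvable, it has a regular normal subgroup which is an elementary abelian $2$-group. The preimage of this subgroup in $\Gamma$ is a $2$-group with a single involution. It is thus cyclic or generalized quaternion, and is generated by two elements. So $m=4$. Then $G$ and $\Pi_3$ are both obtained from a positive diamond by adding an antipode to each vertex, and they are isomorphic.

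Otherwise, the fibres form the projective line over $\mathbb F_q$, and $\Gamma/\langle\iota\rangle$ contains $PSL(2,q)$. The function $\omega(x,y,z)=\e(x,y)\e(y,z)\e(z,x)$ depends only on the fibres of $x,y,z$, is alternating, and is invariant under $PSL(2,q)$. Since $q\equiv3\pmod4$, this group is transitive on the $3$-element subsets of the line. So $\omega$ is, up to a global sign, the corresponding function of $\Pi_q$. Finally, $\omega$ determines $G$ up to isomorphism: the out-neighbours $u,v$ of a fixed vertex $y$ represent the other fibres, and $\e(u,v)=-\omega(y,u,v)$. Hence $G\simeq\Pi_q$ or $G\simeq\Pi_q^\star\simeq\Pi_q$.
\end{proof}

\subsection{The reconstruction theorem}

We return to arbitrary graphs and assemble the preceding results.

\begin{theorem}\label{main}
Two $\{-3\}$-hypomorphic graphs $G$ and $G'$ of order $n\geq9$ are isomorphic. Moreover, each difference class $C$ satisfies one of the following assertions.
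\begin{itemize}
\item $G(C)$ and $G'(C)$ are $(\leq4)$-hypomorphic.
\item $G'(C)=G(C)^\star$, and the oriented part of $G(C)$ is isomorphic to some $\Pi_q$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $K=G(C)$ and $K'=G'(C)$. By Lemmas~\ref{count} and~\ref{class}, these graphs agree up to order $n-3\geq6$, and hence so do their oriented parts. If $|C|\leq7$, then $K$ and $K'$ are $(\leq4)$-hypomorphic by Lemma~\ref{count}(2).

Let $|C|\geq8$. By the same lemma, $K$ and $K'$ are $\{-3\}$-hypomorphic, and also $\{-2\}$-hypomorphic if $|C|=8$. By Proposition~\ref{dual}, $K'^\circ$ is hereditarily isomorphic to the dual of $K^\circ$, so $K^\circ$ satisfies (S). Loops play no role, since all or none of the vertices of $C$ have one. Proposition~\ref{paw} leaves three cases.

Suppose that $K^\circ$ is a directed path or cycle. Then $K'=K^\star$ by Proposition~\ref{dual}. We can pass from any neutral pair to any other, through neutral pairs, by moving one end at a time along an arc. By Remark~\ref{three}(c), they are all of the same kind. So every subgraph of $K$ is self-dual, and the first assertion holds.

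Suppose that $K^\circ$ is a near-tournament without diamonds, and let $Z\subseteq C$ have size $4$. If $Z$ contains no neutral pair, $K^\circ(Z)$ is self-dual. The same is true if $Z=\{a,b,c,d\}$ has the single neutral pair $\{a,b\}$, since $(c\,d)$ or $(a\,b)(c\,d)$ is an anti-automorphism. In both cases $K^\circ(Z)\simeq K'^\circ(Z)$, and any such isomorphism maps $K(Z)$ onto $K'(Z)$. If $Z$ has two neutral pairs, both oriented parts are directed $4$-cycles with these pairs as diagonals. The identity or the transposition of one diagonal then maps $K(Z)$ onto $K'(Z)$. So the first assertion holds again.

Suppose that $K^\circ$ is a near-tournament containing a diamond. By Proposition~\ref{neutral}, its fibres are neutral, so no oriented pair is an interval. Hence $K'=K^\star$, and Proposition~\ref{ident} gives the second assertion. We show that $K\simeq K'$ in this case. Two of the fibres are of the same kind; choose $x\to z$ in these two. As $x,z$ lie in a diamond, Lemma~\ref{dia}(2) gives a vertex $y$ with $\e(x,y)=-\e(z,y)\neq0$. Replacing $y$ by $\bar y$ if necessary, we have $x\to y\to z$. The graph $K-\{x,y,z\}$ has an anti-automorphism. By Lemma~\ref{extend}, it extends to an anti-automorphism of $K^\circ$ which fixes $y$ and exchanges $x$ and $z$. The extension preserves the kind of every fibre, so it is an isomorphism from $K$ onto $K^\star=K'$.

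It remains to see that $K\simeq K'$ when the first assertion holds. By Lemma~\ref{count}(2), $K(Z)\simeq K'(Z)$ for all $Z\subseteq C$ of size $\min(|C|,n-3)$. If $|C|>n-3$, we apply Theorem~\ref{lr} in turn to the subsets of $C$ of sizes $n-2,\dots,|C|$, as we may since $n-2\geq7$. Thus $G(C)\simeq G'(C)$ for every class $C$, and $G\simeq G'$.
\end{proof}

\begin{corollary}\label{tour}
A tournament of order $\geq9$ is $\{-3\}$-self-dual if and only if it is a chain or is almost transitive. Two tournaments of order $\geq9$ on the same set are $\{-3\}$-hypomorphic if and only if they are hereditarily isomorphic.
\end{corollary}

\begin{proof}
A $\{-3\}$-self-dual tournament of order $\geq9$ has no diamond by Proposition~\ref{neutral}, so Theorem~\ref{bb} applies. Conversely, every subtournament of a chain or of an almost transitive tournament is self-dual.

Let $G,G'$ be $\{-3\}$-hypomorphic tournaments of order $\geq9$. It suffices to show that $G(C)$ and $G'(C)$ are hereditarily isomorphic for each difference class $C$. They are $(\leq4)$-hypomorphic by Theorem~\ref{main}. If $|C|\leq8$, Lemmas~\ref{count} and~\ref{class} show that their subgraphs on $5$ or $6$ vertices are isomorphic too, and Theorem~\ref{lopez} applies. If $|C|\geq9$, then $G'(C)$ is hereditarily isomorphic to $G(C)^\star$ by Proposition~\ref{dual}. So $G(C)$ is $\{-3\}$-self-dual, and all its subtournaments are self-dual by the first part. The converse is immediate.
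\end{proof}

None of these statements extends to order $8$. Replace the vertices of a $3$-cycle by chains of orders $1$, $2$ and $5$. An anti-automorphism would preserve each of these three maximal proper intervals, so this tournament is not self-dual. But five of its vertices either form a chain or meet the three intervals in sets of sizes $1,1,3$ or $1,2,2$. So it is $\{-3\}$-self-dual, and it is not $\{-3\}$-reconstructible.

By Lemma~\ref{paley}, the second alternative of Theorem~\ref{main} is needed for every $q$, so hereditary isomorphism fails for oriented graphs. It also fails for tournaments when $k=2$: a Paley tournament of order $\geq7$ contains a diamond, and the maps $x\mapsto a+b-x$ show that it is $\{-2\}$-self-dual. Whether large graphs are $\{-2\}$-reconstructible is not decided here. It is the last open case of Pouzet's problem.

\end{document}
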